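# Exact Rates for the Secondary Minima and the First-Guess Tolerance of 4DVAR in Chaotic Dynamics

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Harter and Corrêa compared an Ensemble Kalman Filter with 4DVAR in the Lorenz model. They reported that 4DVAR loses the Control when the first guess is poor, or when only the variable $X$ is observed. This paper proves two sharp laws for 4DVAR on the classical Lorenz attractor, for a window of length $T$. First, in every small neighbourhood of a typical Control, the cost function has $e^{(h+o(1))T}$ disjoint wells of fixed depth, where $h$ is the topological entropy. This count persists under arbitrary small observation errors. Second, with exact observations, the largest first-guess error that descent is guaranteed to correct is $e^{-(\lambda+o(1))T}$ in probability, where $\lambda$ is the positive Lyapunov exponent. Both laws hold for every interval between observations. The exponents are the same whether $X$ alone or the whole state is observed. Thus observing only $X$ does not prevent convergence, while a long window makes the minimization exponentially more delicate even with complete observations.

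# INTRODUCTION

A numerical weather forecast needs an Initial Condition, and Data Assimilation builds it from observations and a model. The Ensemble Kalman Filter (EnKF) corrects the state each time an observation arrives. Strong-constraint Four-Dimensional Variational assimilation (4DVAR) fits a single model trajectory to all the observations in a window, by descending a cost function from a first guess.

Harter and Corrêa (2026) tested both methods on the Lorenz (1963) equations. With three observations, 4DVAR recovered the true trajectory, called the Control, from initial errors of 10 and 20%, but not of 40%. It also failed with a single observation of $X$. They suggested that a large initial error calls for a long window, and concluded that 4DVAR needs more than one observed variable.

Secondary minima of 4DVAR in this model were found numerically by Gauthier (1992) and Miller *et al.* (1994). The closest work is that of Pires *et al.* (1996). They explained, by dynamical arguments and experiments, why these minima multiply and the well of the global minimum narrows as the window grows. Their remedy, lengthening the window gradually, was developed further by Fillion *et al.* (2018). The rule that a window should last only a few Lyapunov times is therefore not new.

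The rigorous results are of a different kind. Cox (2015) proved uniqueness of the minimizer for short windows or small prior covariance in a class of parabolic equations, and gave critical points of large index. Paulin *et al.* (2019) justified 4DVAR on a fixed window with accurate or frequent observations. Ribeiro *et al.* (2020) gave upper bounds, exponential in the window length, for the smoothness constants of such cost functions. We know of no earlier proof that the secondary minima grow exponentially in number, nor of a proved exact rate for their number or for the admissible first-guess error.

The purpose of this research is to determine both rates for the Lorenz equations themselves. Counting only critical points of definite depth, and bounding their number by Yomdin's theorem, is an idea from the barcode entropy of Çineli *et al.* (2024) in symplectic dynamics. Orbits are joined by a one-dimensional form of the covering relations of Zgliczyński and Gidea (2004). The new difficulty is that a minimum must be confined in the unstable, stable and flow directions at once, along orbits that pass arbitrarily near an equilibrium.

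The "Methodology" section gives the setting, the published facts used and four lemmas. The "Results" section states and proves the two theorems. Their meaning and limits are discussed in "Final Comments".

## METHODOLOGY

### LORENZ EQUATIONS

Let $v$ be the vector field and $\varphi_t$ the flow of

$$\dot X=\sigma(Y-X),\qquad \dot Y=rX-Y-XZ,\qquad \dot Z=XY-bZ, \tag{1}$$

with $\sigma=10$, $b=8/3$ and $r=28$. Tucker (2002) proved that Eq. 1 has a geometric Lorenz attractor $\Lambda$. Let $h$ be the topological entropy of $\varphi_1$ on $\Lambda$. The following facts are used.

**F1** (Tucker 2002; Morales *et al.* 2004; Araújo and Pacifico 2010). The set $\Lambda$ is a transitive singular hyperbolic attractor whose only equilibrium is the origin. It contains the unstable manifolds of its points. It has a compact forward-invariant neighbourhood $U$ with $\bigcap_{t\ge0}\varphi_tU=\Lambda$. On $\Lambda\setminus\{0\}$, the vector $v$ is not parallel to the strong stable direction.

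**F2** (Araújo and Melbourne 2017). The set $U$ can be chosen to carry an invariant $C^1$ foliation by strong stable curves. For $p,q$ in one local leaf and $t\ge0$, $|\varphi_tp-\varphi_tq|\le Ce^{-ct}|p-q|$.

**F3** (Araújo *et al.* 2009; Luzzatto *et al.* 2005). The physical measure $\mu$ has support $\Lambda$ and is mixing, so $\varphi_t$ is ergodic for each $t\ne0$. Its Lyapunov exponents are $\lambda>0$, zero and a negative number, and $h\ge\lambda$. By Pesin theory (Barreira and Pesin 2007), for each $\varepsilon\in(0,\lambda)$ almost every point lies in a compact set $\mathcal P\subset\Lambda\setminus\{0\}$ with the following property. The local strong unstable arcs $\gamma_p$, $p\in\mathcal P$, vary continuously in the $C^1$ topology, and

$$\operatorname{length}(\varphi_{-t}\gamma_p)\le C_{\mathcal P}\,e^{-(\lambda-\varepsilon)t},\qquad t\ge0. \tag{2}$$

**F4** (Araújo and Pacifico 2010; Shi *et al.* 2023; Morales and Pacifico 2001). The set $\Lambda$ is a homoclinic class, and any two of its periodic orbits are homoclinically related. The unstable manifold of each periodic orbit meets the stable manifold $W^s(0)$ of the origin. Consequently $W^s(0)$, and $W^s(O)$ for each periodic orbit $O\subset\Lambda$, meet $\Lambda$ in dense subsets.

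**F5** (Pacifico *et al.* 2021; Shi *et al.* 2023; after Katok 1980). For each $\varepsilon>0$, $\Lambda\setminus\{0\}$ contains a horseshoe with entropy greater than $h-\varepsilon$. A horseshoe is in particular a compact, transitive, uniformly hyperbolic set containing periodic orbits.

**F6** (Yomdin 1987; Gromov 1987). Under a $C^\infty$ map of a compact manifold, the exponential growth rate of the length of a $C^\infty$ arc is at most the topological entropy of the map on that arc. We apply this after cutting off $v$ outside a large ball. By the variational principle, the entropy on $U$ is $h$. Hence every straight segment $\gamma\subset U$ satisfies $\operatorname{length}(\varphi_t\gamma)\le C_\varepsilon e^{(h+\varepsilon)t}$ for all $\varepsilon>0$ and $t\ge0$.

We also use a consequence of Birkhoff's theorem. Fix a set of positive measure and a time step. For almost every orbit sampled at that step, the gaps between visits to the set, up to time $T$, are $o(T)$.

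### ENSEMBLE KALMAN FILTER

The filter serves here as a benchmark. Sufficiently frequent observations of $X$ are known to control sequential schemes for Eq. 1 (Hayden *et al.* 2011; Law *et al.* 2014). Sanz-Alonso and Waniorek (2024) proved this for a square-root EnKF with enough members and enough variance inflation. Its long-time error is of the order of the observation noise, whatever the initial error. None of these results is needed in the proofs.

### FOUR-DIMENSIONAL VARIATIONAL DATA ASSIMILATION

Fix any $\tau>0$ and put $t_k=k\tau$ and $T=n\tau$. The Control starts at $x\in\Lambda$, and $x_k=\varphi_{t_k}x$. The observations are $y_k=Hx_k+\nu_k$, with errors bounded by $\nu=\sup_k|\nu_k|\le1$.

The matrix $H$ includes the observation weights. We assume only that it observes $X$, that is, $|He|\ge c|e_X|$ for all $e\in\mathbb R^3$ and some $c>0$. As in Harter and Corrêa, the cost function is

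$$J(z)=\frac12\sum_{k=0}^n|H\varphi_{t_k}z-y_k|^2. \tag{3}$$

For a time interval $I$, let $J^I$ be the part of the sum with $t_k\in I$, and let $\#I$ be its number of terms. The cost is minimized by the gradient flow $\dot z=-\nabla J(z)$, or by steepest descent $z\mapsto z-\alpha\nabla J(z)$.

A *trap of depth* $\delta>0$ is a compact set $W\subset\mathbb R^3$ such that

$$\min_{\partial W}J\ \ge\ \min_WJ+\delta. \tag{4}$$

A trap contains a local minimizer, and every path from that minimizer to the outside climbs by at least $\delta$. Let $N_n(V,\delta)$ be the largest number of disjoint traps of depth $\delta$ in a set $V$.

Below, $C$ denotes constants depending only on Eq. 1, $H$ and $\tau$. Subscripts indicate further dependence. No constant depends on $n$ unless this is shown.

### TANGENT LINEAR MODEL

**Lemma 1.** *For every $\tau>0$ there are $c>0$ and a nonempty relatively open set $\mathcal O\subset\Lambda$ such that*

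$$\sum_{i=0}^2|H\,D\varphi_{i\tau}(p)e|^2\ge c|e|^2,\qquad p\in\mathcal O,\ e\in\mathbb R^3. \tag{5}$$

*Proof.* At the origin, the $(X,Y)$ block of $Dv$ has eigenvalues $\kappa_\pm=(-11\pm\sqrt{1201})/2$. Normalize the eigenvectors $e_\pm$ to have $X$-component 1. The unstable manifold of the origin lies in $\Lambda$ and contains points $p_\epsilon=\epsilon e_++O(\epsilon^2)$. On $[0,2\tau]$, their orbits satisfy $X=\epsilon e^{\kappa_+t}+O(\epsilon^2)$, $Y=O(\epsilon)$ and $Z=O(\epsilon^2)$.

Along such an orbit, the tangent linear solutions starting from $e_\pm$ have $X$-components $e^{\kappa_\pm t}+O(\epsilon)$. The solution starting from $(0,0,1)$ has $Z$-component $e^{-bt}+O(\epsilon)$. Its $X$-component is $\epsilon\xi(t)+O(\epsilon^2)$, where

$$\ddot\xi+(\sigma+1)\dot\xi+\sigma(1-r)\xi=-\sigma e^{(\kappa_+-b)t}.$$

Thus $\xi$ is a combination of $e^{\kappa_\pm t}$ plus $c_1e^{(\kappa_+-b)t}$, with $c_1=\sigma/[b(\kappa_+-\kappa_--b)]\neq0$.

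The determinant of these three $X$-components at times $0,\tau,2\tau$ equals $\epsilon c_1\mathcal V+O(\epsilon^2)$. Here $\mathcal V$ is the Vandermonde determinant of the distinct numbers $e^{\kappa_+\tau}$, $e^{\kappa_-\tau}$ and $e^{(\kappa_+-b)\tau}$. So the determinant is nonzero for small $\epsilon\ne0$, and Eq. 5 holds near $p_\epsilon$. ∎

Since $\mu$ has full support, $\mu(\mathcal O)>0$. Also, neither $X$ nor $\dot X$ vanishes at $p_\epsilon$. We may therefore fix $a>0$ with

$$\int|Hp|^2\,d\mu(p)\ge8a,\qquad \int|Hv(p)|^2\,d\mu(p)\ge8a. \tag{6}$$

### CONNECTING ORBITS

Near a point of $\Lambda\setminus\{0\}$, flowing the stable leaves for a short time gives a $C^1$ foliation by surfaces, which we call *plaques*. By F2, two points of one plaque have forward orbits that stay within a locally uniform multiple of their initial distance. The flow preserves the tangent planes of the plaques, and vectors in these planes stay bounded. Strong unstable directions are therefore transverse to the plaques. Local unstable arcs are taken short enough to be transverse throughout.

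A plaque that meets $W^s(0)$ or $W^s(O)$ is contained in it. By F4, *both of these sets are dense in every strong unstable arc*.

For compact arcs $A$ and $A'$, we say that $A$ *covers* $A'$ within $\eta$, written $A\Rightarrow_\eta A'$, if there is a continuous injection $j:A'\to A$ with

$$|\varphi_tj(q)-\varphi_tq|\le\eta\qquad\text{for all }q\in A',\ t\ge0. \tag{7}$$

This relation survives applying $\varphi_t$ ($t\ge0$) to both arcs, enlarging $A$, and shrinking $A'$. Coverings compose, and their errors add. Shifting one arc by a time $\omega$ adds at most $|\omega|\max_U|v|$ to the error.

Coverings are obtained by sliding along plaques. Suppose that two transverse arcs $A,A'$ meet one plaque at sufficiently close interior points. Then $A$ covers, within a prescribed $\eta$, a neighbourhood of the meeting point in $A'$. Every arc $C^1$-close to $A$ covers the same neighbourhood.

Fix a horseshoe $\Gamma$ and a point $o$ on a periodic orbit $O\subset\Gamma$. For small $\ell>0$, let $D(w)$ be the strong unstable arc of radius $\ell$ at $w\in\Gamma$. Choose a multiple $P$ of the period of $O$ with $\varphi_PD(o)\supset D(o)$. Choose $\omega=P/m$, with $m$ an integer, so that $\omega\max_U|v|\le\ell/3$.

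**Lemma 2.** *Let $\varepsilon\in(0,\lambda)$.*

*(a) There is $t_*$ such that, for all $w,w'\in\Gamma$, some $t\in\omega\mathbb N$ with $t\le t_*$ satisfies $\varphi_tD(w)\Rightarrow_\ell D(w')$.*

*(b) There are $t_e\in\omega\mathbb N$ and a compact set $B$ with $\mu(B)>0$ on which Eq. 2 holds uniformly. For each $p\in B$ there is an arc $A_p\subset\gamma_p\setminus\{p\}$ with $\varphi_{t_e}A_p\Rightarrow_\ell D(o)$.*

*(c) There are a subarc $D_0\subset D(o)$ with both endpoints in $W^s(0)$, and a neighbourhood $B'$ of $o$. The forward orbit of each point of $B'$ stays within $\ell$ of the forward orbit of some point of $D_0$.*

*Proof.* (a) The unstable arcs of $\Gamma$ vary continuously in $C^1$ and expand uniformly. By transitivity and compactness, there is an orbit segment in $\Gamma$, of long but uniformly bounded duration $t$, from a point $w''$ close to $w$ to a point close to $w'$.

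Sliding along plaques shows that $D(w)$ covers the arc of radius $\ell/2$ at $w''$ within $\ell/3$. The image of that arc under $\varphi_t$ contains the arc of radius $2\ell$ at $\varphi_tw''$, which covers $D(w')$ within $\ell/3$. Rounding $t$ to a multiple of $\omega$ costs at most $\ell/3$.

(b) Take a set $\mathcal P$ of positive measure from F3, and a point $p_0$ in the support of $\mu|_{\mathcal P}$. Choose an interior point $q\ne p_0$ of $\gamma_{p_0}$ in $W^s(O)$, and a short subarc $A$ around $q$ that omits $p_0$.

For a suitable large $t$, the point $\varphi_tq$ lies in the plaque of $o$, as close to $o$ as we wish. Then $\varphi_tA$ covers a neighbourhood of $o$ in $D(o)$ within $\ell/2$. The same holds for the corresponding subarcs $A_p$ of $\gamma_p$, for all $p\in\mathcal P$ in a small closed ball about $p_0$. These points form $B$. A further multiple of $P$ expands the covered neighbourhood over $D(o)$. Finally, round the total time.

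(c) Choose a point of $W^s(0)$ in $D(o)$ on each side of $o$, and let $D_0$ join them. The plaque of any point close to $o$ meets $D_0$ close to $o$. ∎

### TRAPS NEAR THE CONTROL

Let $x$ be $\mu$-typical and let $V$ be a neighbourhood of $x$. Parametrize the strong unstable arc of $x$ by $\gamma(u)$, with $\gamma(0)=x$. Let $\psi(p,s)$ be a $C^1$ parametrization of the stable leaves near $x$, with $\psi(p,0)=p$. Then

$$\Phi(u,\theta,s)=\psi(\varphi_\theta\gamma(u),s) \tag{8}$$

is a $C^1$ chart near $x$. Put

$$Q_n(u,\theta,s)=J(\Phi(u,\theta,s))-J(\Phi(u,\theta,0)). \tag{9}$$

By F2, the $k$-th term of $Q_n$ is at most $C_x|s|e^{-ct_k}$ in absolute value. Hence $|Q_n|\le C_x|s|$, and the functions $Q_n$ are equicontinuous, uniformly in $n$ and in the observation errors. These errors change $Q_n$ by at most $C_x\nu$.

The sequence $x_k$ visits $\mathcal O$, and $D\varphi_t$ is invertible. By Lemma 1, $HD\varphi_{t_k}(x)\,\partial_s\psi(x,0)\ne0$ for some $k$. With exact data, $Q_n(0,0,s)$ is a sum of squares, so it is at least $c_xs^2$ for small $s$ and large $n$.

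Fix $s_*>0$ small and put $\delta_0=c_xs_*^2/2\le1$. By equicontinuity, for all small $\theta_*,\nu_0>0$ and all large $n$,

$$|Q_n(u,\theta,s)|\le1,\qquad Q_n(u,\theta,\pm s_*)\ge\delta_0 \tag{10}$$

whenever $|u|,|\theta|\le\theta_*$, $|s|\le s_*$ and $\nu\le\nu_0$. We take this coordinate box inside $V$.

For a subarc $A$ of $\gamma([-\theta_*,\theta_*])$, define

$$W(A)=\{\psi(\varphi_\theta z,s):z\in A,\ |\theta|\le\theta_*,\ |s|\le s_*\},\qquad m(A)=\min_{z\in A,\,|\theta|\le\theta_*}J(\varphi_\theta z).$$

Disjoint arcs give disjoint boxes.

**Lemma 3.** *Let $z_1,z_2$ be the endpoints of $A$. Suppose that:*

*(T1) $J(\varphi_{\pm\theta_*}z)\ge J(z)+2$ for every $z\in A$;*

*(T2) for some $z_0\in A$, $J(\varphi_\theta z_i)\ge J(\varphi_\theta z_0)+2$ for $i=1,2$ and $|\theta|\le\theta_*$.*

*Then $J\ge m(A)+\delta_0$ on $\partial W(A)$. In particular, $W(A)$ is a trap of depth $\delta_0$.*

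*Proof.* On the faces $s=\pm s_*$, use the second inequality of Eq. 10. On the other four faces, (T1), (T2) and the first inequality give $J\ge m(A)+2-1$. ∎

The next lemma supplies both conditions. Following the Control at the start of the window penalizes time shifts. Rejoining it at the end makes the interior of an arc cheaper than its endpoints.

**Lemma 4.** *There are $c_0,C_0>0$, depending only on Eq. 1, $H$ and $\tau$, such that the following hold when $|\theta|,\nu,\ell\le c_0$.*

*(a) Let $p=\varphi_{t'}x\in B$ and $I=[0,t']$. Suppose that the mean of $|Hv(x_k)|^2$ over $I$ is at least $4a$. Then, for $z,z'\in\varphi_{-t'}\gamma_p$,*

$$J^I(\varphi_\theta z)-J^I(z)\ge\#I\,(a\theta^2-C_0\nu|\theta|)-C_B|\theta|, \tag{11}$$

$$|J^I(\varphi_\theta z)-J^I(\varphi_\theta z')|\le C_B. \tag{12}$$

*(b) Let $\varphi_{t''}x\in B'$ and $I=(t'',T]$. Suppose that the mean of $|Hx_k|^2$ over $I$ is at least $4a$. Let $A\subset\Lambda$ be an arc with $\varphi_{t''}A=j(D_0)$, where $j$ is a covering injection with error $3\ell$. Then some $z_0\in A$, independent of $\theta$, satisfies*

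$$J^I(\varphi_\theta z_i)-J^I(\varphi_\theta z_0)\ge a\,\#I-C_{D_0} \tag{13}$$

*for both endpoints $z_1,z_2$ of $A$.*

*Proof.* (a) Put $\rho_k=|\varphi_{t_k}z-x_k|$. By Eq. 2, $\sum_{t_k\in I}\rho_k\le C_B$. The same holds for $z'$, which gives Eq. 12.

Put $q_k=H(\varphi_{t_k+\theta}z-\varphi_{t_k}z)$. Taylor's formula gives $|q_k-\theta Hv(x_k)|\le C|\theta|(|\theta|+\rho_k)$. The $k$-th term on the left of Eq. 11 is

$$\tfrac12|q_k|^2+\langle q_k,H\varphi_{t_k}z-y_k\rangle\ \ge\ \tfrac12\theta^2|Hv(x_k)|^2-C|\theta|^3-C|\theta|(\rho_k+\nu).$$

Sum over $I$ and take $Cc_0\le a$.

(b) By Lemma 2(c), there is $z_0\in A$ whose orbit stays within $4\ell$ of the Control after time $t''$. The endpoints of $D_0$ converge to the origin. So, after time $t''$, the orbits of $z_1$ and $z_2$ are within $4\ell$ of the origin at all but a bounded number of observation times. At the other times, the $k$-th term on the left of Eq. 13 is at least

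$$\tfrac12|Hx_k|^2-C(\ell+|\theta|+\nu).$$

Sum over $I$ and take $3Cc_0\le a$. ∎

From now on, we also require

$$\theta_*\le c_0,\qquad \nu_0\le\min\{c_0,\ a\theta_*/(2C_0)\}. \tag{14}$$

The numbers $\delta_0,\theta_*,\nu_0$ do not depend on $\Gamma$ or $\ell$.

## RESULTS

Both theorems hold for every $\tau>0$ and every $H$ that observes $X$.

**Theorem 1 (number of traps).** *For $\mu$-almost every Control $x$ and every sufficiently small neighbourhood $V$ of $x$, there are $\delta_0,\nu_0>0$ such that*

$$\lim_{n\to\infty}\frac1T\log N_n(V,\delta)=h \tag{15}$$

*for every $\delta\in(0,\delta_0]$ and every sequence of observation errors with $\nu\le\nu_0$.*

**Theorem 2 (first-guess tolerance).** *Let the observations be exact, and let $\varepsilon\in(0,\lambda)$.*

*(a) For $\mu$-almost every $x$ and all large $n$, the gradient flow converges to $x$ from every first guess within $e^{-(\lambda+\varepsilon)T}$ of $x$. So does steepest descent with a sufficiently small step.*

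*(b) Outside a set of Controls whose $\mu$-measure tends to zero as $n\to\infty$, there is a first guess within $e^{-(\lambda-\varepsilon)T}$ of $x$ from which no continuous path of nonincreasing cost reaches $x$.*

### UPPER BOUND ON THE NUMBER OF TRAPS

Use the chart of Eq. 8 with $\gamma$ replaced by a straight segment through $x$, transverse to the plaques. Let $V$ lie in its image. We divide the coordinate box into cells on which $J$ oscillates by less than $\delta$, using

$$J(\Phi(u,\theta,s))=J(\varphi_\theta\gamma(u))+Q_n(u,\theta,s).$$

The functions $Q_n$ are again equicontinuous. So a grid independent of $n$ makes their oscillation less than $\delta/3$ on each cell.

Next, $|\partial_\theta J(\varphi_\theta\gamma(u))|\le Cn$. Dividing the $\theta$-interval into $O(n/\delta)$ pieces makes the oscillation in $\theta$ less than $\delta/3$.

Finally, uniformly in $\theta$,

$$|J(\varphi_\theta\gamma(u))-J(\varphi_\theta\gamma(u'))|\le C\sum_{k=0}^n\operatorname{length}\big(\varphi_{t_k}\gamma([u,u'])\big).$$

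The right side is additive over intervals. By F6, its total is at most $C_\varepsilon e^{(h+\varepsilon)T}$. So $O(e^{(h+\varepsilon)T}/\delta)$ pieces of the $u$-interval make the oscillation in $u$ less than $\delta/3$.

The common refinement has at most $C_{x,\delta,\varepsilon}\,ne^{(h+\varepsilon)T}$ connected cells. A cell containing a minimizer of a trap cannot meet the boundary of that trap, by Eq. 4, and so lies inside it. Disjoint traps therefore contain different cells. Letting $\varepsilon\to0$ gives $\limsup T^{-1}\log N_n(V,\delta)\le h$.

### LOWER BOUND ON THE NUMBER OF TRAPS

The traps are built around orbits that follow the Control at the start of the window, then follow a horseshoe orbit, and finally rejoin the Control.

*Step 1: parameters.* Fix a small $\varepsilon>0$ and a horseshoe $\Gamma$ with entropy greater than $h-\varepsilon$. There is $\Delta>0$ such that, for all large $L$, $\Gamma$ contains at least $e^{(h-\varepsilon)L}$ points whose orbits are pairwise $\Delta$-separated during $[0,L]$.

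Choose $\beta\in(0,\varepsilon)$ small compared with $\varepsilon\theta_*^2$. Then choose $\ell\le c_0$ small compared with $\beta$ and $\Delta$, in a way that may depend on $\Gamma$. The exact requirements appear in Steps 4 and 5. Apply Lemma 2.

We take $\varepsilon$ and $\ell$ to be reciprocals of integers, and fix the objects of Lemma 2 once for each pair. Only countably many applications of Birkhoff's theorem are then needed. The exceptional null set of Controls is independent of $V$ and of the observation errors.

Let $T_1=\varepsilon T+O(1)$ and $T_2=(1-\beta)T+O(1)$ be multiples of $\omega$, and put $S=T_2-T_1$.

*Step 2: choice of the middle orbits.* For $w\in\Gamma$, let

$$G(w)=\frac12\sum_{t_k\in[T_1,T_2]}|H\varphi_{t_k-T_1}w-y_k|^2.$$

Then $0\le G\le Cn$. Call $w$ *settled* if

$$G(\varphi_{\pm\theta_*}w)\ge G(w)-\beta n. \tag{16}$$

If $w$ is not settled, shifting it by $\theta_*$ or $-\theta_*$ lowers $G$ by more than $\beta n$. This can be repeated at most $M=\lceil C/\beta\rceil$ times. So $\varphi_{i\theta_*}w$ is settled for some integer $i$ with $|i|\le M$.

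Start with a family of points that are $\Delta$-separated during $[M\theta_*,S-M\theta_*]$. Keep those sharing the most frequent value of $i$, and shift them by $i\theta_*$. The result is a set $\mathcal E$ of settled points, $\Delta$-separated during $[0,S]$, with

$$\#\mathcal E\ge\frac{e^{(h-\varepsilon)(S-2M\theta_*)}}{2M+1}. \tag{17}$$

*Step 3: one arc for each $w\in\mathcal E$.* Let $t_w$ be the time given by Lemma 2(a) for the pair $(o,w)$. Put $t'=T_1-t_w-t_e-iP$, where $i\ge0$ is the least integer for which $p=\varphi_{t'}x\in B$.

The candidate times belong to one of the finitely many classes of $\omega\mathbb Z$ modulo $P$, and $\varphi_P$ is ergodic. Hence $T_1-t'=o(T)$, uniformly in $w$. Lemma 2 and the inclusion $\varphi_{iP}D(o)\supset D(o)$ give

$$\varphi_{T_1-t'}A_p\Rightarrow_{2\ell}D(w). \tag{18}$$

For large $S$, the arc $D'=\varphi_{-S}D(\varphi_Sw)$ lies in $D(w)$. Its points stay within $C_\Gamma\ell$ of the orbit of $w$ during $[0,S]$.

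Let $\tilde t_w$ be the time given by Lemma 2(a) for $(\varphi_Sw,o)$. Put $t''=T_2+\tilde t_w+i'P$, where $i'\ge0$ is least with $\varphi_{t''}x\in B'$. Since $\mu(B')>0$, we again have $t''-T_2=o(T)$ uniformly in $w$. Moreover,

$$\varphi_{t''-T_1}D'\Rightarrow_\ell D_0. \tag{19}$$

Pull $D_0$ back through Eqs. 19 and 18 to time zero. This gives an arc $A(w)\subset\varphi_{-t'}\gamma_p$ such that $\varphi_{t''}A(w)$ is the image of $D_0$ under a covering injection with error $3\ell$. After increasing $C_\Gamma$,

$$|\varphi_tz-\varphi_{t-T_1}w|\le C_\Gamma\ell,\qquad z\in A(w),\ t\in[T_1,T_2]. \tag{20}$$

The arc $\varphi_{-t'}\gamma_p$ passes through $x$ in its strong unstable manifold, and its length tends to zero by Eq. 2. Thus $A(w)\subset\gamma([-\theta_*,\theta_*])$ for large $n$.

*Step 4: the arcs give traps.* By Eq. 6 and Birkhoff's theorem, both averaging hypotheses of Lemma 4 hold for large $n$, uniformly in $w$.

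For (T1), take $z\in A(w)$ and $\theta=\pm\theta_*$, and split $J(\varphi_\theta z)-J(z)$ into three parts.

- By Eqs. 11 and 14, the interval $[0,t']$ contributes at least $(a\varepsilon\theta_*^2/2-o(1))n$.
- By Eqs. 16 and 20, the interval $[T_1,T_2]$ contributes at least $-(\beta+C'_\Gamma\ell)n$.
- The other $\beta n+o(n)$ terms contribute at least $-C$ each.

The total is at least

$$\big(a\varepsilon\theta_*^2/2-C\beta-C'_\Gamma\ell-o(1)\big)n.$$

For our small $\beta$ and $\ell$, this tends to infinity.

For (T2), take $z_0$ from Lemma 4(b), and split $J(\varphi_\theta z_i)-J(\varphi_\theta z_0)$ into four parts.

- By Eq. 12, the interval $[0,t']$ contributes at least $-C_B$.
- By Eq. 20, the interval $[T_1,T_2]$ contributes at least $-C'_\Gamma\ell n$.
- The intervals $(t',T_1)$ and $(T_2,t'']$ contribute at least $-o(n)$.
- By Eq. 13, the interval $(t'',T]$ contributes at least $(a\beta-o(1))n$.

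The total tends to infinity once $C'_\Gamma\ell<a\beta$. By Lemma 3, each $W(A(w))$ is a trap of depth $\delta_0$ in $V$.

*Step 5: counting.* If $2C_\Gamma\ell<\Delta$, Eq. 20 shows that the arcs $A(w)$, $w\in\mathcal E$, are disjoint. So are their boxes. By Eq. 17,

$$\liminf_{n\to\infty}\frac1T\log N_n(V,\delta_0)\ge(h-\varepsilon)(1-2\varepsilon).$$

Since $\delta_0$ and $\nu_0$ do not depend on $\varepsilon$, we may let $\varepsilon\to0$. With the upper bound, this proves Theorem 1. ∎

### CONVERGENCE FROM A CLOSE FIRST GUESS

We prove Theorem 2(a). Put $K=e^{\varepsilon T/4}$. The tempered form of Oseledets' theorem (Barreira and Pesin 2007) gives, for almost every $x$ and all large $n$,

$$\|D\varphi_{t_k-t_i}(x_i)\|\le Ke^{\lambda(t_k-t_i)},\qquad 0\le i\le k\le n. \tag{21}$$

Let $z=x+e$ with $|e|\le e^{-(\lambda+\varepsilon)T}$. Define

$$e_k=D\varphi_{t_k}(x)e,\qquad d_k=\varphi_{t_k}z-x_k,\qquad g_k=D\varphi_{t_k}(z)e.$$

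Put $E=\max_{k\le n}|e_k|$ and $E_k=\min\{E,Ke^{\lambda t_k}|e|\}$, so that $|e_k|\le E_k$. We claim that

$$|d_k-e_k|+|g_k-e_k|\le\chi E_k,\qquad \chi=C_1nK^2e^{\lambda T}|e|\le C_1ne^{-\varepsilon T/2}, \tag{22}$$

for a suitable constant $C_1$ and all $n$ large enough that $\chi\le1$.

The claim is trivial for $k=0$. Assume it for all $i<k$. Then $|d_i|,|g_i|\le2E_i$, so the orbit of $z$ has remained close to $\Lambda$. Taylor's formula gives

$$d_{i+1}=D\varphi_\tau(x_i)d_i+O(|d_i|^2),\qquad g_{i+1}=D\varphi_\tau(x_i)g_i+O(|d_i||g_i|).$$

By variation of constants and Eq. 21,

$$|d_k-e_k|+|g_k-e_k|\le C\sum_{i<k}Ke^{\lambda(t_k-t_i)}E_i^2\le CnK^2e^{\lambda t_k}|e|\,E.$$

For $C_1\ge C$, the last expression is at most $\chi E$. Since $E\le Ke^{\lambda T}|e|$, it is also at most $\chi Ke^{\lambda t_k}|e|$. This proves Eq. 22.

Every index $k\le n$ is within $o(n)$ of an index $i\le n-2$ with $x_i\in\mathcal O$. The derivatives of $\varphi_{\pm\tau}$ are bounded on $\Lambda$, so $|e_k|\le e^{o(T)}|e_i|$. Lemma 1 therefore gives

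$$\sum_{k=0}^n|He_k|^2\ge e^{-o(T)}E^2,$$

uniformly in $e$. Combining this with Eq. 22 and $E\ge|e|$, we obtain

$$\langle\nabla J(z),z-x\rangle=\sum_{k=0}^n\langle Hd_k,Hg_k\rangle\ge\big(e^{-o(T)}-Cn^2e^{-\varepsilon T/2}\big)E^2\ge c_n|z-x|^2, \tag{23}$$

with $c_n>0$ for large $n$.

The gradient flow therefore stays in the ball and converges exponentially to $x$. Let $L_n$ be a Lipschitz constant of $\nabla J$ on the ball. Since $\nabla J(x)=0$, one step of steepest descent multiplies $|z-x|^2$ by at most $1-2\alpha c_n+\alpha^2L_n^2$. This is less than one for $0<\alpha<2c_n/L_n^2$. ∎

### FAILURE FROM A SLIGHTLY WORSE FIRST GUESS

We prove Theorem 2(b) by making the excursion from the Control short and late.

Fix $\zeta>0$. Apply Lemma 2 with any horseshoe, a small $\ell\le c_0$, and $\varepsilon/2$ in place of $\varepsilon$. By ergodicity of $\varphi_P$, there is $L_0=t_e+iP$, with $i\ge0$, such that

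$$B''=B\cap\varphi_{-L_0}B'$$

has positive measure. For $p\in B''$, we have $\varphi_{L_0}A_p\Rightarrow_\ell D_0$.

Let $L_1>L_0$ be a large constant, fixed below. Almost every backward orbit visits $B''$ at arbitrarily remote times, and its averages of $|H\,\cdot\,|^2$ converge. The point $\varphi_Tx$ has law $\mu$. Hence there is $L_2$, independent of $n$, such that with probability at least $1-\zeta$ some $L\in[L_1,L_2]$ has two properties:

- the point $p=\varphi_{T-L}x$ lies in $B''$;
- the mean of $|Hx_k|^2$ over $(T-L+L_0,T]$ is at least $4a$.

Put $t'=T-L$ and $t''=t'+L_0$. Pulling back $D_0$ gives an arc $A\subset\varphi_{-t'}A_p$. Since $p\notin A_p$, we have $x\notin A$. For $n\ge n_0(x)$, the arc $A$ lies in the chart, Eq. 10 holds, and Lemma 4(a) applies.

By Eqs. 12 and 13, the difference in (T2) is at least

$$a\,\#(t'',T]-C_{D_0}-C_B-C(L_0+1).$$

Choose $L_1$, independently of $x$ and $n$, so that this is at least 2.

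Only boundedly many observations follow $t'$, and each of their terms is uniformly Lipschitz in $\theta$. So Eq. 11 with $\nu=0$ gives

$$J(\varphi_\theta z)-J(z)\ge\frac a2n\theta^2-C'|\theta|\ge-\frac{C'^2}{2an},\qquad z\in A,\ |\theta|\le\theta_*, \tag{24}$$

where $C'$ is independent of $n$. The first inequality gives (T1) for large $n$. By Lemma 3, $J\ge m(A)+\delta_0$ on $\partial W(A)$.

Let $z^\circ$ minimize $J$ on $A$. For large $n$, the second inequality of Eq. 24 gives

$$J(z^\circ)\le m(A)+\frac{C'^2}{2an}<m(A)+\delta_0.$$

A continuous path of nonincreasing cost from $z^\circ$ thus cannot reach $\partial W(A)$. Since $x\notin A$ and $\Phi$ is injective, $x\notin W(A)$. So no such path reaches $x$. By Eq. 2,

$$|z^\circ-x|\le C_Be^{-(\lambda-\varepsilon/2)(T-L_2)}\le e^{-(\lambda-\varepsilon)T}$$

for large $n$.

All the requirements that $n$ be large hold beyond an almost surely finite $n_0(x)$. The exceptional set therefore has measure at most $\zeta+o(1)$. As $\zeta$ is arbitrary, Theorem 2 follows. ∎

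## FINAL COMMENTS

Two invariants of the Lorenz attractor govern long-window 4DVAR. The topological entropy is the growth rate of the number of traps. The Lyapunov exponent is the decay rate of the first-guess error for which success is guaranteed. With the published numerical value $\lambda\approx0.906$ (Viswanath 1998), this tolerance halves, asymptotically, for every 0.77 time units added to the window.

The theorems revise two conclusions of Harter and Corrêa. First, 4DVAR does not need a second observed variable: $X$ alone, at any sampling interval, gives the same exponents as the whole state. With one scalar observation, as in their second experiment, the zero set of Eq. 3 is a surface, so no minimizer could single out the Control. Second, a long window does not by itself compensate for a poor first guess, since any fixed error eventually exceeds the guaranteed tolerance. In contrast, the inflated EnKF quoted above forgets its initial error when observations are frequent.

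The results are asymptotic and concern $r=28$. They give no numerical threshold for the 200-step experiments at $r=32$, where we do not know F1–F5 to hold. Theorem 2(b) is a worst-case statement about continuous descent, and holds in probability. It does not estimate the fraction of first guesses that fail. Nor does it exclude methods that jump across barriers, cycle over short windows, or lengthen the window gradually. Finding the failure probability of a random first guess remains open.
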